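\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Bounding Top Compositeness with the Gluon Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dimension six modifications of the top coupling to gluons are
bounded by one number, the contribution $B(Q^2)$ of the top and its constituents
to the running of $\alpha_s$. The couplings must lie in an ellipsoid, which we
compute explicitly. It allows no cancellations among operators, and it holds to all
orders in the inverse compositeness scale $1/\Lambda$, however strong the top's
self-interactions are. For a composite right-handed top, the coupling $g_2$ that
measures its color radius obeys
$g_2^2\le (2/\pi^3)(\Lambda^2/Q^2+2\Lambda/9Q+1/3)\,B$, up to mass corrections that
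we also obtain. If the gluon stays weakly coupled up to $10\Lambda$, then
$|g_2|\lesssim4$, compared with about $9$ from tree level unitarity. Dijet data
lower this to $2.4$--$3.5$ for $\Lambda=3$--$5$~TeV. For $\Lambda\gtrsim9$~TeV we
estimate that the result improves on the LHC top pair limit for either sign of $g_2$.
We also prove that a color radius forces a four top interaction which cannot be tuned away.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A top quark built from colored constituents would have a finite size, and a gluon of
short wavelength could resolve it. It would also scatter strongly off other top quarks.
Below the compositeness scale $\Lambda$, both effects are described by dimension six
operators \cite{Georgi,Lillie,Pomarol}. Kumar, Tait and Vega-Morales \cite{KTV}
studied these operators with arbitrary coefficients. They found that the
chromomagnetic coupling $g_1$ and the radius coupling $g_2$ can cancel in the inclusive
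$t\bar t$ rate, leaving an unbounded strip of allowed values. They showed that
kinematic distributions can resolve this cancellation, and they estimated the reach
of the LHC in four top production.

Distributions have since become the standard tool
\cite{Degrande,Englert,Fabbrichesi,Brivio,ATLAS,ATLASrev,Cornet}, and four top events now
constrain the top's self-interactions directly \cite{Banelli,CMS4t}. These limits
rely on truncating the expansion in $1/\Lambda$. They also do not improve as the new
physics becomes heavier. At large $\Lambda$ the best general constraint is therefore tree
level partial wave unitarity \cite{Bresciani}, which neglects loops and higher
operators at the energy where they become important.

In this article we obtain a stronger constraint that needs neither approximation. A
top with a large radius is produced copiously at energies of order $\Lambda$. Even if
those energies are out of reach, this production screens color charge and changes the
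running of $\alpha_s$ at lower scales. We find the smallest change compatible with
given values of the couplings.

The idea of bounding a form factor by a two-point function goes back to Meiman and Okubo
\cite{Meiman,Okubo}, and is widely used for hadrons \cite{BGL,Caprini}. The
positivity of new contributions to gauge boson propagators is also known
\cite{Cacciapaglia,McCullough}. The classical bounds concern Taylor coefficients
below threshold, and their scale is set by the threshold, here $2m_t$. Moving the
threshold up to $\Lambda$ is not justified for a composite top, whose strong
rescattering gives the form factors a sizable imaginary part below $\Lambda$. We instead
define the couplings by contour integrals at the scale $\Lambda$, as Ref.~\cite{Arcs} does for
scattering amplitudes, and solve the resulting extremal problem exactly. This solution
and its consequences for the top are, to our knowledge, new.

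Section~\ref{sec:ops} introduces the operators and our assumptions. In
Section~\ref{sec:bound} we exhibit a direction to which unpolarized distributions
are exactly blind, and then derive the main result, Eq.~(\ref{eq:main}).
Section~\ref{sec:LHC} compares it with existing limits, Section~\ref{sec:four} treats
four top interactions, and Section~\ref{sec:outlook} gives an outlook.

\section{Top Operators and Form Factors}
\label{sec:ops}

We use the operators of Ref.~\cite{KTV}, which enter the Lagrangian with a factor $1/\Lambda^2$:
\begin{align}
{\cal O}_1&=g_1g_s\,(H\bar Q_3)\sigma^{\mu\nu}T^aP_Rt\;G^a_{\mu\nu}+{\rm h.c.},\nonumber\\
{\cal O}_2&=g_2g_s\,\bar t\gamma^\mu T^aD^\nu P_Rt\;G^a_{\mu\nu}+{\rm h.c.},\nonumber\\
{\cal O}_t&=g^2\,(\bar t\gamma^\mu T^aP_Rt)^2 .
\end{align}
The coupling $g_1$ is complex. We take $g_2$ real, since the equations of motion move
its imaginary part into $g_1$ \cite{Warsaw}.

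We call the top, together with whatever it is made of, the top sector. The matrix element
of its color current between the vacuum and a pair of total momentum $P$, with $s=P^2$ and
$m=m_t$, is
\be
\bar u\,T^a\left[F_1\gamma^\mu+F_A\Big(\gamma^\mu-\frac{P^\mu P\!\!\!\!/}{s}\Big)\gamma_5
+\frac{iF_2+F_3\gamma_5}{2m}\,\sigma^{\mu\nu}P_\nu\right]v .
\ee
The convenient combinations are
\be
V=F_1+F_2,\qquad A=F_A,\qquad E=2mF_1+\frac{sF_2}{2m},\qquad D=\frac{F_3}{2m}.
\ee
At dimension six they depend on two radius parameters and two dipole moments,
\be
V=1+2md_V+r_Vs,\qquad A=r_As,\qquad E=2m+(d_V+2mr_V)s,\qquad D=d_A .
\label{eq:dim6}
\ee
With the sign conventions of the cross section in Ref.~\cite{KTV}, and $v=174$~GeV,
\be
r_V=r_A=\frac{g_2}{2\Lambda^2},\qquad d_V=\frac{2v\,{\rm Re}\,g_1}{\Lambda^2},\qquad
|d_A|=\frac{2v\,|{\rm Im}\,g_1|}{\Lambda^2}.
\label{eq:dict}
\ee
We keep $r_V$ and $r_A$ independent for generality.

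We make three assumptions.
\begin{enumerate}
\item[(i)] The top sector is a unitary local theory. The gluon and the five light quarks are
elementary and communicate with it through its color current. We work at leading
order in $\alpha_s$, and neglect electroweak and Yukawa loops and the top width.
\item[(ii)] The form factors are real analytic in the $s$ plane cut along $s\ge4m^2$, and finite
at threshold. They are bounded by a polynomial in $|s|$ and in the inverse distance to the cut.
\item[(iii)] The vacuum polarization of the color current obeys a once subtracted
dispersion relation, as it does when the sector has an ultraviolet fixed point.
\end{enumerate}
Nothing is assumed about the strength of the interactions inside the sector. In particular,
the form factors may have any imaginary part between $2m$ and $\Lambda$.

It remains to define the couplings beyond tree level. Let $k^2=s-4m^2$ and take $\Lambda>2m$.
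For each form factor $X$ set
\be
\langle X\rangle_n=\frac1{2\pi i}\oint_{|k^2|=\Lambda^2}\frac{X\,dk^2}{(k^2)^{n+1}},
\label{eq:arc}
\ee
where the contour runs from the upper lip of the cut to the lower one. We define
\be
r_V=\langle V\rangle_1,\qquad r_A=\langle A\rangle_1,\qquad
d_V+2mr_V=\langle E\rangle_1,\qquad d_A=\langle D\rangle_0 .
\label{eq:def}
\ee
These numbers are real, and they reproduce Eq.~(\ref{eq:dim6}) at tree level. Higher operators
contribute at tree level only with a relative factor $m^2/\Lambda^2$. A loop term
$b\,k^2\ln(-k^2/\mu^2)$, such as the one generated by ${\cal O}_t$, adds $b\ln(\Lambda^2/\mu^2)$
to $\langle X\rangle_1$. Thus Eq.~(\ref{eq:def}) gives the running couplings at the scale $\Lambda$.
Our results hold for every $\Lambda$. The natural choice is the mass of the lightest new state.

\section{Top Pairs and the Gluon Propagator}
\label{sec:bound}

With $\beta=k/\sqrt s$, the pair is produced with amplitudes proportional to $V\pm\beta A$ for
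total helicity $\pm1$, and to $(E\pm i\beta sD)/\sqrt{2s}$ for total helicity zero. Hence
\be
\frac{d\hat\sigma(q\bar q\to t\bar t)}{d\cos\theta}=\frac{\pi\alpha_s^2\beta}{9s}
\left[\big(|V|^2+\beta^2|A|^2\big)(1+\cos^2\theta)
+\Big(\frac{|E|^2}{s}+\beta^2s|D|^2\Big)\sin^2\theta\right].
\label{eq:xsec}
\ee

These distributions cannot remove every cancellation. For real $\lambda$ let
\be
h=\frac{\lambda}{\big(1+\sqrt{1-s/s_0}\big)^2},\qquad \vartheta^2=s(s-4m^2)h^2,\qquad
s_0=4m^2+\Lambda^2,
\ee
and choose
\be
V=\cos\vartheta,\qquad A=sh\,\frac{\sin\vartheta}{\vartheta},\qquad E=2m,\qquad D=0 .
\label{eq:blind}
\ee
These functions are entire in $\vartheta^2$, and $h$ and $sh$ are bounded. So they are bounded,
correctly normalized at $s=0$, and analytic up to $s_0$. For $4m^2<s<s_0$ they satisfy
$|V|^2+\beta^2|A|^2=1$, and Eq.~(\ref{eq:xsec}) equals the Standard Model result at every energy
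and angle. Yet the axial slope $A'(0)=\lambda/4$ is arbitrary. A limit on $r_A$ alone from these
distributions therefore depends entirely on truncating the expansion in $1/\Lambda$.

The missing information lies above $\Lambda$. Let $R(s)$ be the spectral function of the color
current, normalized to one for a massless Weyl triplet. By (iii), the coupling for gluon
exchange between light quarks at spacelike momentum $Q$ is
\be
\frac1{\alpha_{\rm eff}(Q^2)}=\frac1{\alpha_5(Q^2)}-\frac{B(Q^2)}{12\pi},\qquad
B(Q^2)=\int_{4m^2}^\infty ds\,w(s)R(s),\qquad w=\frac{Q^2}{s(s+Q^2)},
\label{eq:B}
\ee
where $\alpha_5$ is the five flavor running coupling. Every state contributes positively to $R$.
Keeping only the top pair, and integrating Eq.~(\ref{eq:xsec}) over angles, gives
\be
R\ge2\beta|V|^2+2\beta^3|A|^2+\frac{\beta}{s}|E|^2+\beta^3s|D|^2 .
\label{eq:unit}
\ee
A pointlike top gives $B_{\rm SM}\simeq2[\ln(Q^2/m^2)-5/3]$ for $Q\gg m$. Let $N_V,N_A,N_E,N_D$ be
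the integrals of the four terms of Eq.~(\ref{eq:unit}) against $w$. Their sum is at most $B$.
We now minimize each one at fixed value of the corresponding coupling.

The variable $p=\sqrt{4m^2-s}$ maps the cut plane onto ${\rm Re}\,p>0$, and the two lips of the
cut onto $p=\mp ik$. Write $\eta=1+2m/p$ and $\bar Q=\sqrt{Q^2+4m^2}$. On the cut,
\be
\beta=|\eta|^{-1},\qquad s=|p\,\eta|^2,\qquad s+Q^2=|p+\bar Q|^2,\qquad ds=2k\,dk .
\ee
Real analyticity makes $|X|$ equal on the two lips, so
\be
N_X=\int_{-\infty}^\infty dk\,|\phi_XX|^2_{p=ik},\qquad
\frac1{\phi_X}=\frac{p^{\sigma+1/2}\,\eta^\nu\,(p+\bar Q)}{\sqrt\kappa\;Q},
\label{eq:outer}
\ee
with
\be
(\kappa,\sigma,\nu)=(2,0,\tfrac32),\ (2,0,\tfrac52),\ (1,1,\tfrac52),\ (1,-1,\tfrac32)
\qquad\text{for}\qquad X=V,\ A,\ E,\ D .
\ee
The function $\phi_X$ has no zeros or singularities in the half plane. By (ii), $f=\phi_XX$ is
the Laplace transform of a tempered distribution on the positive axis. Its boundary value is
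square integrable, so Plancherel's theorem places $f$ in the Hardy space $H^2$, with
$\|f\|^2=N_X$. In this space Cauchy's formula reads $f(p')=(K_{p'},f)$, where
\be
K_{p'}(p)=\frac1{2\pi(p+\bar p')},\qquad \|K_{p'}\|^2=\frac1{4\pi\,{\rm Re}\,p'} .
\label{eq:kernel}
\ee

The contour in Eq.~(\ref{eq:arc}) is the half circle $p=\Lambda e^{i\alpha}$, $|\alpha|<\pi/2$. On it
we can expand $1/\phi_X$ in $\zeta=\Lambda/p$. Define $x=\Lambda/Q$ and coefficients $c_j$ by
\be
\Big(x+\frac{\bar Q}{Q}\,\zeta\Big)\Big(1+\frac{2m}{\Lambda}\,\zeta\Big)^\nu=\sum_{j\ge0}c_j\zeta^j .
\label{eq:cj}
\ee
The series converges geometrically on $|\zeta|=1$. With $\ell=2n-\sigma-1$,
\be
\langle X\rangle_n=\frac{(-1)^n}{\pi\Lambda^{2n}}\int d\alpha\,e^{-2in\alpha}X
=\frac{(-1)^n}{\pi\sqrt\kappa\,\Lambda^{\ell+1/2}}\sum_jc_j\int d\alpha\;
e^{i\alpha/2}e^{-i(\ell+j)\alpha}f(\Lambda e^{i\alpha}) .
\ee
This is the inner product of $f$ with a superposition $f_*$ of the kernels $K_p$. The
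superposition converges in $H^2$, because $\|K_p\|\propto(\cos\alpha)^{-1/2}$ is integrable.
Its norm follows from
\be
K_{\Lambda e^{i\alpha'}}(\Lambda e^{i\alpha})
=\frac{e^{-i(\alpha-\alpha')/2}}{4\pi\Lambda\cos\frac{\alpha+\alpha'}2}.
\ee
The Cauchy--Schwarz inequality then gives
\be
N_X\ge\frac{\kappa\,\Lambda^{2\ell+2}\langle X\rangle_n^2}{\cA_{\ell,\nu}},\qquad
\cA_{\ell,\nu}=\frac1{4\pi^3}\sum_{j,j'\ge0}c_jc_{j'}\,J(\ell+j,\ell+j'),
\label{eq:single}
\ee
where
\be
J(a,b)=\int_{-\pi/2}^{\pi/2}d\alpha\int_{-\pi/2}^{\pi/2}d\alpha'\,
\frac{e^{-ia\alpha+ib\alpha'}}{\cos\frac{\alpha+\alpha'}2}.
\ee

This integral can be done in closed form. Put $\tau=\pi/2-|\alpha+\alpha'|/2$ and
$\gamma=(a-b)\pi/2$. The difference $\alpha-\alpha'$ runs from $-2\tau$ to $2\tau$, and integrating
over it leaves
\be
J(a,b)=\frac4{a+b}\int_0^{\pi/2}\frac{d\tau}{\sin\tau}
\Big[\cos\gamma\,(\sin2a\tau+\sin2b\tau)+\sin\gamma\,(\cos2b\tau-\cos2a\tau)\Big].
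\ee
Now use $\sin2a\tau=2\sin\tau\sum_{i=1}^a\cos(2i-1)\tau$ and
$1-\cos2a\tau=2\sin\tau\sum_{i=1}^a\sin(2i-1)\tau$. For integers $a,b\ge0$, not both zero,
\be
J(a,b)=\frac8{a+b}\Big[(S_a+S_b)\cos\gamma+(T_a-T_b)\sin\gamma\Big],\qquad
S_a=\sum_{i=1}^a\frac{(-1)^{i-1}}{2i-1},\quad T_a=\sum_{i=1}^a\frac1{2i-1}.
\label{eq:J}
\ee
The remaining case is $J(0,0)=8\int_0^{\pi/2}\tau\,d\tau/\sin\tau=16G$, where $G=0.916$ is
Catalan's constant.

The two radii have $\ell=1$ and the two dipoles have $\ell=0$. Adding the four inequalities,
we arrive at our main result: for every $Q>0$ and $\Lambda>2m$,
\be
\boxed{\;\frac{2\Lambda^4r_V^2}{\cA_{1,3/2}}+\frac{2\Lambda^4r_A^2}{\cA_{1,5/2}}
+\frac{\Lambda^2(d_V+2mr_V)^2}{\cA_{0,5/2}}+\frac{\Lambda^2d_A^2}{\cA_{0,3/2}}\;\le\;B(Q^2)\;}
\label{eq:main}
\ee
Each term is positive. The allowed region is thus bounded along the strip of Ref.~\cite{KTV},
along the direction of Eq.~(\ref{eq:blind}), and along every other direction.

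For $m\ll\Lambda,Q$ only $c_0=x$ and $c_1=1$ survive, and the constants become independent of $\nu$.
Equation~(\ref{eq:J}) gives $J(0,1)=J(1,1)=8$, $J(1,2)=8/9$ and $J(2,2)=8/3$, so
\be
\cA_1=\frac2{\pi^3}\Big(x^2+\frac{2x}9+\frac13\Big),\qquad
\cA_0=\frac2{\pi^3}\big(2Gx^2+2x+1\big).
\label{eq:A}
\ee
For a composite right-handed top, Eq.~(\ref{eq:dict}) then gives
\be
\frac{g_2^2}{\cA_1}+\frac{4v^2}{\Lambda^2}\,\frac{|g_1|^2}{\cA_0}\le B(Q^2).
\label{eq:g1g2}
\ee
The first mass correction to $\cA_{1,\nu}$ follows from $J(1,3)=-56/15$ and $J(2,3)=8/25$. It is
$(8\nu m/\pi^3\Lambda)(x/3-1/5)^2$. Mass corrections change the limits on $g_2$ quoted below by a few percent at most.

The constants in Eq.~(\ref{eq:main}) are the best that follow from (ii) and Eq.~(\ref{eq:unit}).
Equality holds in Eq.~(\ref{eq:single}) for $f\propto f_*$, which is real on the real axis, and the
four functions can be chosen independently. Functions regular at threshold are dense in this
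space, so every interior point of the ellipsoid is reached. We do not claim that each point
is realized by a field theory, and we have not used the normalizations $A(0)=0$ and $E(0)=2m$.

Assuming that there is no cut below $\Lambda$ would gain little. For $m=0$ and $Q\ll\Lambda$, apply
Eq.~(\ref{eq:single}) to the right-handed form factor $F_R=V+A$ with its constant term removed.
Writing $r=\langle F_R\rangle_1$, we get
\be
\int_0^\infty\frac{ds}{s^2}\,|F_R-1|^2\ge\frac{\pi^3}2\,r^2\Lambda^2 .
\ee
Now take $F_R-1\propto(1-y)/2\sqrt y$ with $y=\sqrt{1-s/\Lambda^2}$, which has no cut below $\Lambda^2$.
In units with $\Lambda=1$ its slope is $1/4$, and the regions below and above $s=1$ contribute $1/4$
and $\pi/4$ to the integral. This replaces $\pi^3/2=15.5$ by $4(\pi+1)=16.6$. In this limit a strict gap
could therefore improve the bound on $r$ by less than $4\%$.

The same calculation controls all higher operators. For $m\ll\Lambda,Q$, Eq.~(\ref{eq:J}) gives
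\be
\cA_{2n-1}=\frac2{\pi^3}\left[\frac{S_{2n-1}}{2n-1}\,x^2+\frac{2x}{(4n-1)^2}+\frac{S_{2n}}{2n}\right]\le\cA_1 .
\ee
Hence $\Lambda^{2n}|\langle F_R\rangle_n|\le\bar g\equiv\sqrt{\cA_1B}$ for every $n\ge1$. The effect of
heavy states on the form factor, $\sum_{n\ge1}\langle F_R\rangle_ns^n$, is at most
$\bar g\,s/(\Lambda^2-s)$ in magnitude for $0<s<\Lambda^2$.

If the left-handed doublet is also composite, $b_L$ belongs to the top sector. One can then neglect
both quark masses and measure the running from a scale $Q_0$, with $m\ll Q_0<\Lambda,Q$. The weight becomes
$w=(Q^2-Q_0^2)/[(s+Q^2)(s+Q_0^2)]$. The proof goes through with Eq.~(\ref{eq:cj}) replaced by
$(x+\zeta)(1+\zeta Q_0/\Lambda)(1-Q_0^2/Q^2)^{-1/2}$. It gives $\Lambda^4\sum_ir_i^2\le\cA_1B$, where the sum
runs over the Weyl triplets in the sector and $\cA_1$ is evaluated with the new $c_j$.

\section{The Top Radius at the LHC}
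\label{sec:LHC}

To obtain numbers we need an upper limit on $B$. We use two independent ones.

The first needs no high energy data. If the gluon remains weakly coupled up to $Q$, then
$\alpha_{\rm eff}(Q^2)$ is positive, and Eq.~(\ref{eq:B}) requires $B<12\pi/\alpha_5(Q^2)$. At one loop
$1/\alpha_5=8.47+0.610\ln(Q^2/M_Z^2)$. For $\Lambda=10$~TeV and $Q=10\Lambda$ this gives $B<642$, while
$\cA_1=0.0236$. Therefore
\be
|g_2|<3.9 .
\label{eq:ceiling}
\ee
The dependence on $\Lambda$ is only logarithmic. Naive dimensional analysis \cite{NDA} suggests
$g_2\sim1$, and Eq.~(\ref{eq:ceiling}) limits how far any such theory can exceed that estimate.

The second limit comes from dijets. Heavy colored states generate
$-(\hat z/2)(D^\mu G^a_{\mu\nu})^2$, with $\hat z=Z/m_W^2$, which multiplies the gluon propagator by
$1+\hat zQ^2$ \cite{Barbieri,Domenech,Alioli}. Ref.~\cite{Banelli} quotes $\hat z<0.01~{\rm TeV}^{-2}$
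at $95\%$ C.L. from LHC dijet data. In terms of Eq.~(\ref{eq:B}),
\be
B(Q^2)\le B_{\rm SM}+\frac{12\pi}{\alpha_s}\,\hat zQ^2\simeq9+75\lesssim85
\qquad(Q=4~{\rm TeV},\ \alpha_s=0.08).
\label{eq:Bdijet}
\ee
We choose $Q$ near the largest momentum transfers in those data. The contribution of heavy states
to $B(Q^2)/Q^2$ decreases with $Q$, so a sector violating Eq.~(\ref{eq:Bdijet}) would distort gluon
exchange at smaller $Q$ by more than the excluded contact interaction. This step is an
interpretation of a published limit and not a new fit. We use it only where $\hat z\Lambda^2<1$.

Table~\ref{tab:limits} collects the results. They hold for any $g_1$ and any four top coupling.
The axial radius on its own obeys $|r_A|\le\bar g/(\sqrt2\Lambda^2)$.

\begin{table}[t]
\begin{tabular}{l|cccccc}
\hline\hline
$\Lambda$ [TeV] & 3 & 4 & 5 & 7 & 10 & 20\\
\hline
$|g_2|$, from dijets & 2.4 & 2.9 & 3.5 & 4.6 & -- & --\\
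$|g_2|$, gluon weakly coupled to $10\Lambda$ & 3.7 & 3.8 & 3.8 & 3.8 & 3.9 & 4.0\\
\hline
$|g_2|/\Lambda^2$ [TeV$^{-2}$], stronger of the two & 0.27 & 0.18 & 0.14 & 0.078 & 0.039 & 0.010\\
$|g_2|/\Lambda^2$ [TeV$^{-2}$], tree level unitarity & 1.0 & 0.59 & 0.38 & 0.19 & 0.094 & 0.024\\
\hline\hline
\end{tabular}
\caption{\label{tab:limits}Upper limits on the radius coupling from Eqs.~(\ref{eq:A}) and
(\ref{eq:g1g2}), compared with tree level unitarity for $\alpha_s=0.08$.}
\end{table}

To compare with earlier limits, note that the gluon equation of motion turns ${\cal O}_2$ into
$C\,(\bar t\gamma^\mu T^aP_Rt)\sum_q\bar q\gamma_\mu T^aq$, with $C=g_s^2g_2/\Lambda^2$. This operator gives
$q_L\bar t_R$ scattering in the color singlet channel an amplitude of size $\frac43\cdot2|C|s$, or an
$s$-wave of size $|C|s/6\pi$. The usual condition $|{\rm Re}\,a_0|\le1/2$ at $s=\Lambda^2$ gives
$|g_2|\le3/(4\alpha_s)\simeq9.4$. Our limits are stronger by a factor between $2.3$ and $3.9$ over the
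range of the table.

The direct limit on this operator quoted in Ref.~\cite{Banelli} corresponds to
$|g_2|/\Lambda^2\lesssim0.7~{\rm TeV}^{-2}$. The later ATLAS analysis of boosted top pairs gives
$-0.64<C_{tq}^{(8)}<0.12~{\rm TeV}^{-2}$ for the coupling to left-handed light quarks
\cite{ATLAS,ATLASrev}. Coupling to both chiralities doubles the interference. Halving the interval
and dividing by $g_s^2\simeq1.1$ gives the rough estimate
\be
-0.29\lesssim g_2/\Lambda^2\lesssim0.055~{\rm TeV}^{-2},
\ee
where we neglect a shift by $\hat z$. Table~\ref{tab:limits} matches the lower end at $\Lambda\simeq3$~TeV
and improves on it for larger $\Lambda$. It improves on both ends for $\Lambda\gtrsim9$~TeV. In that range
it is the strongest general limit on the color radius of the top that we know of.

The dipole term is less useful. At $\Lambda=5$~TeV, Eqs.~(\ref{eq:g1g2}) and (\ref{eq:Bdijet}) give
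$|g_1|/\Lambda^2<3.4~{\rm TeV}^{-2}$, which is weaker than the direct limits. The chromomagnetic
coupling is still best measured in top pair events.

\section{Four Tops}
\label{sec:four}

In Ref.~\cite{KTV} the radius and the four top coupling are independent parameters. Unitarity
connects them. In this section we neglect $m$ for $s>\Lambda^2$ and write $r=g_2/\Lambda^2$.

Let $a(s)$ be the elastic partial wave for a right-handed top and its antiparticle in the color
octet, spin one channel. Following Ref.~\cite{Karateev}, consider the normalized in and out states of
the pair, together with the state $|J\rangle$ created by the current at the same energy. Their overlaps are
\be
\langle J|J\rangle=R,\qquad \langle{\rm out}|J\rangle=F_R,\qquad
\langle{\rm in}|J\rangle=F_R^*,\qquad \langle{\rm out}|{\rm in}\rangle=1+2ia .
\ee
The vector $|{\rm out}\rangle-|{\rm in}\rangle$ has squared norm $4\,{\rm Im}\,a$, and its overlap with
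$|J\rangle$ is $2i\,{\rm Im}\,F_R$. Therefore $({\rm Im}\,F_R)^2\le R\;{\rm Im}\,a$.

Equations~(\ref{eq:outer}) and (\ref{eq:kernel}) show that $|F_R|\lesssim|p|(\cos\alpha)^{-1/2}$ at large
$|p|$. We may thus open the contour in Eq.~(\ref{eq:arc}) to get
$r=\pi^{-1}\int_{\Lambda^2}^\infty ds\,{\rm Im}\,F_R/s^2$. The Cauchy--Schwarz inequality with weight $w$ gives
\be
\frac{\pi^2Q^2r^2}{B}\le I_2+Q^2I_3,\qquad I_n=\int_{\Lambda^2}^\infty\frac{ds}{s^n}\,{\rm Im}\,a .
\label{eq:link}
\ee

To interpret $I_2$, consider a narrow octet vector of mass $M$ and coupling $g_V$ to $t_R$. Its width
is $g_V^2M/48\pi$, so $48I_2=g_V^2/M^2$, and its exchange generates ${\cal O}_t$ with
$g^2/\Lambda^2=-24I_2$. In general we define $g_*^2=48\Lambda^2I_2$. Since $I_3\le I_2/\Lambda^2$,
\be
g_*^2\ge\frac{48\pi^2g_2^2}{(1+x^2)\,B}.
\ee
For $\Lambda=5$~TeV, the dijet limit gives $g_*\gtrsim1.5\,|g_2|$.

Other states, such as color sextet scalars, can cancel this contribution to ${\cal O}_t$. No such
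cancellation is possible at dimension eight. Let ${\cal M}(s)$ be the forward amplitude for a
right-handed top and the antiparticle of one of a different color, which is a pure octet. Let $c_8$ be
its $s^2$ coefficient, defined by a contour at $|s|=\Lambda^2$. We add the usual assumptions of positivity
bounds, namely forward analyticity, crossing and ${\cal M}/s^2\to0$ \cite{Adams,Arcs}. Then
\be
c_8=\frac1\pi\int_{\Lambda^2}^\infty\frac{ds}{s^3}
\big({\rm Im}\,{\cal M}_{t\bar t}+{\rm Im}\,{\cal M}_{tt}\big)\ge48I_3,
\ee
because the spin one wave alone contributes $48\pi\,{\rm Im}\,a$ to ${\rm Im}\,{\cal M}_{t\bar t}$. Since
$0\le{\rm Im}\,a\le1$, for any $s_1>0$ we have
\be
I_2\le s_1I_3+\int_{s_1}^\infty ds\Big(\frac1{s^2}-\frac{s_1}{s^3}\Big)=s_1I_3+\frac1{2s_1}.
\ee
Minimizing over $s_1$ gives $I_2\le\sqrt{2I_3}$. Inserting this into Eq.~(\ref{eq:link}) and solving
for $I_3$, we find
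\be
c_8\ge\frac{24}{Q^4}\left(\sqrt{1+\frac{2\pi^2Q^4r^2}{B(Q^2)}}-1\right)^2 .
\ee
The scale $\Lambda$ does not appear explicitly. A measured radius, together with a limit on the running of
$\alpha_s$, guarantees a four top contact interaction of definite sign and minimum size. For
$|r|=0.1~{\rm TeV}^{-2}$ and Eq.~(\ref{eq:Bdijet}), the minimum is $0.006~{\rm TeV}^{-4}$. These are lower bounds,
and they do not improve the experimental upper limits on four top operators \cite{CMS4t}.

\section{Outlook}
\label{sec:outlook}

The top quark cannot be large without screening color. We have turned this statement into
Eq.~(\ref{eq:main}), which confines all dimension six couplings of the top to the gluon to an
ellipsoid whose size is set by the running of $\alpha_s$. Operators that cancel in the top pair rate,
or in all unpolarized distributions, add up in this inequality.

The gain is in the color radius. The limit is stronger than tree level unitarity by more than a factor
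of two, and it remains valid at strong coupling. For compositeness scales above about $9$~TeV it is also
stronger than our estimate of the direct limit. It does not improve the limits on the dipole or on the four top coupling.

The numerical inputs can be sharpened. A fit of Eq.~(\ref{eq:B}) to the full Run 2 dijet angular
distributions \cite{CMSjj} would replace Eq.~(\ref{eq:Bdijet}), and the limit on $g_2$ would improve as
$\sqrt B$. Should top pair data one day reveal a radius, Eq.~(\ref{eq:main}) would place an upper limit on the mass
of the states responsible for it.

\begin{thebibliography}{99}
\bibitem{Georgi} H.~Georgi, L.~Kaplan, D.~Morin and A.~Schenk, Phys.\ Rev.\ D {\bf 51}, 3888 (1995).
\bibitem{Lillie} B.~Lillie, J.~Shu and T.~M.~P.~Tait, arXiv:0712.3057.
\bibitem{Pomarol} A.~Pomarol and J.~Serra, arXiv:0806.3247.
\bibitem{KTV} K.~Kumar, T.~M.~P.~Tait and R.~Vega-Morales, arXiv:0901.3808.
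\bibitem{Degrande} C.~Degrande, J.-M.~G\'erard, C.~Grojean, F.~Maltoni and G.~Servant, arXiv:1010.6304.
\bibitem{Englert} C.~Englert, A.~Freitas, M.~Spira and P.~M.~Zerwas, arXiv:1210.2570.
\bibitem{Fabbrichesi} M.~Fabbrichesi, M.~Pinamonti and A.~Tonero, arXiv:1307.5750.
\bibitem{Brivio} I.~Brivio {\it et al.}, arXiv:1910.03606.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2202.12134.
\bibitem{ATLASrev} ATLAS Collaboration, arXiv:2404.10674.
\bibitem{Cornet} F.~Cornet-Gomez, V.~Miralles, M.~Miralles L\'opez, M.~Moreno Ll\'acer and M.~Vos, arXiv:2605.28147.
\bibitem{Banelli} G.~Banelli, E.~Salvioni, J.~Serra, T.~Theil and A.~Weiler, arXiv:2010.05915.
\bibitem{CMS4t} CMS Collaboration, arXiv:2606.30862.
\bibitem{Bresciani} L.~C.~Bresciani, P.~Paradisi and A.~Sainaghi, arXiv:2603.03423; arXiv:2611.17406.
\bibitem{Meiman} N.~N.~Meiman, Sov.\ Phys.\ JETP {\bf 17}, 830 (1963).
\bibitem{Okubo} S.~Okubo, Phys.\ Rev.\ D {\bf 3}, 2807 (1971).
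\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys.\ Rev.\ Lett.\ {\bf 74}, 4603 (1995).
\bibitem{Caprini} I.~Caprini, Eur.\ Phys.\ J.\ C {\bf 13}, 471 (2000).
\bibitem{Cacciapaglia} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella and A.~Strumia, hep-ph/0604111.
\bibitem{McCullough} M.~McCullough, M.~Riembau and L.~Ricci, arXiv:2312.03834.
\bibitem{Arcs} B.~Bellazzini, J.~Elias Mir\'o, R.~Rattazzi, M.~Riembau and F.~Riva, arXiv:2011.00037.
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek, arXiv:1008.4884.
\bibitem{NDA} A.~Manohar and H.~Georgi, Nucl.\ Phys.\ B {\bf 234}, 189 (1984).
\bibitem{Barbieri} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, hep-ph/0405040.
\bibitem{Domenech} O.~Dom\`enech, A.~Pomarol and J.~Serra, arXiv:1201.6510.
\bibitem{Alioli} S.~Alioli, M.~Farina, D.~Pappadopulo and J.~T.~Ruderman, arXiv:1706.03068.
\bibitem{Karateev} D.~Karateev, S.~Kuhn and J.~Penedones, arXiv:1912.08940.
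\bibitem{Adams} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, hep-th/0602178.
\bibitem{CMSjj} CMS Collaboration, arXiv:2603.25458.
\end{thebibliography}

\end{document}
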